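\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{On the symmetry of constant mean curvature hypersurfaces with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much symmetry is needed for the uniqueness of Hsiang's singular constant mean curvature hypersurface. Among embedded hypersurfaces singular at the origin and asymptotic to $\Sp^{q-1}\times\R^p$, a closed subgroup of $O(q)\times O(p)$ forces uniqueness if and only if it is transitive on $\Sp^{p-1}$. For $p\ge3$, invariance can be replaced by a sharp decay condition.
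\end{abstract}

\section{Introduction}

Hsiang \cite{hsiang} described in 1982 the hypersurfaces of constant mean curvature $H>0$ in $\R^{p+q}=\R^q\times\R^p$, $p,q\ge2$, that are invariant under $O(q)\times O(p)$; see \cite{hh} for other groups of cohomogeneity two. Write the points as $(U,V)\in\R^q\times\R^p$ and put $x=|U|$, $y=|V|$. Such a hypersurface is generated by a solution of
\begin{equation}\label{eq:ode}
x'=\cos\theta,\quad y'=\sin\theta,\quad
\theta'=(p+q-1)H+(p-1)\frac{\cos\theta}{y}-(q-1)\frac{\sin\theta}{x}.
\end{equation}
Hsiang conjectured that exactly one global solution passes through the origin, and Alencar, Garcia and Silva Neto proved it. From \cite[Theorem 1.1 and its proof]{ags} and \cite[Corollary 1, p.~347]{hsiang} one knows that
\begin{itemize}
\item[(i)] exactly two solution curves in the open quadrant tend to the origin, the branches $W^u$ and $W^s$;
\item[(ii)] both are smooth up to the origin, where their slope is $\sqrt{(p-1)/(q-1)}$;
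\item[(iii)] $W^u$ leaves the origin and is asymptotic to the line $x=\rho_H:=\frac{q-1}{(p+q-1)H}$, while $W^s$ is asymptotic to a line $y=\mathrm{const}$.
\end{itemize}

Let $\Sigma^u$ be the hypersurface generated by $W^u\cup\{0\}$. Exchanging the two factors exchanges the branches, so all that follows has a counterpart for $W^s$. We call a closed unbounded set $\Sigma\subset\R^{p+q}$ an \emph{admissible hypersurface} if
\begin{itemize}
\item[(a)] $\Sigma\setminus\{0\}$ is a connected smooth embedded hypersurface of constant mean curvature $H$;
\item[(b)] the origin is a limit point of $\Sigma$, near which $\Sigma$ is not a smooth hypersurface;
\item[(c)] $|U|$ has a finite positive limit as $(U,V)\to\infty$ in $\Sigma$.
\end{itemize}
No tangent cone, area bound or curvature bound is assumed. We shall see that $\Sigma^u$ is admissible and has the form $\{|U|=u_0(|V|)\}$. By (i) and (iii), no other admissible hypersurface is invariant under the full group.

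\begin{question}
How much of the symmetry is needed for the uniqueness of $\Sigma^u$?
\end{question}

Our first result answers this for all $p$ and $q$.

\begin{theorem}\label{thm:1}
Let $p,q\ge2$ and let $G$ be a closed subgroup of $O(q)\times O(p)$. Then $\Sigma^u$ is the only $G$-invariant admissible hypersurface if and only if $G$ acts transitively on the unit sphere of $\R^p$.
\end{theorem}

For instance, when $p=q$ the diagonal copy of $SO(p)$ suffices for both branches; in $\R^4$ this is a circle. If $p\geq3$, no invariance need be assumed, provided the end is close enough to being rotational.

\begin{theorem}\label{thm:2}
Let $p\ge3$, $q\ge2$, and let $\Sigma$ be admissible. Suppose that, for some function $\rho$ of one variable,
\[
|U|=\rho(|V|)+o\big(|V|^{-(p-1)/2}\big)\qquad\text{as $(U,V)\to\infty$ in $\Sigma$.}
\]
Then $\Sigma=\Sigma^u$.
\end{theorem}

The next theorem gives the ``only if'' part of Theorem \ref{thm:1}. It also shows that $o$ cannot be replaced by $O$ in Theorem \ref{thm:2}.

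\begin{theorem}\label{thm:3}
Let $p,q\ge2$, and let $G$ be a closed subgroup of $O(q)\times O(p)$ that is not transitive on $\Sp^{p-1}$. For every integer $d\ge1$ and every $\mu\ge2$ there is a $d$-parameter family of pairwise noncongruent $G$-invariant admissible hypersurfaces $\{|U|=u(V)\}$, with $u$ not radial. Moreover,
\begin{itemize}
\item[(i)] $u$ is smooth and positive on $\R^p\setminus\{0\}$, so the regular part is diffeomorphic to $(0,\infty)\times\Sp^{p-1}\times\Sp^{q-1}$;
\item[(ii)] $D^k(u-u_0)=O(|V|^{\mu-k})$ at the origin, for every $k\ge0$;
\item[(iii)] $u=\rho_H+O(|V|^{-(p-1)/2})$ at infinity.
\end{itemize}
\end{theorem}

Thus the topological type, the asymptotic cylinder and any finite part of the expansion at the singular point do not determine $\Sigma^u$.

\begin{remark}
Minimal hypersurfaces near a given cone were constructed, in a ball about the vertex, by Caffarelli, Hardt and Simon \cite{chs}. Irving extended this to prescribed mean curvature; see the account in \cite[Section 2.1]{mn}. The hypersurfaces of Theorem \ref{thm:3} are global, and their ends solve a Helmholtz equation with quadratic nonlinearity. Small solutions of nonlinear Helmholtz equations are constructed in \cite{gut,mandel,ghsz}. The last paper allows derivatives in the nonlinearity, but for quadratic terms it needs $p\ge6$. We perturb a large singular solution, and include $p=2,3$, where the nonlinearity has long range.
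\end{remark}

\begin{remark}
The uniqueness in Theorem \ref{thm:1} is reduced to (i) by Alexandrov reflection \cite{alex}; compare \cite{kks} for noncompact surfaces and \cite{hhw} for singular ones. Theorem \ref{thm:2} combines Kato's method \cite{kato} with an estimate for a resonance that matters when $p=3$. We do not know whether it holds for $p=2$. For Theorem \ref{thm:3} we enlarge the domain of a solution step by step, solving the Cauchy problem up to a very small error and removing the error by means of a Carleman estimate.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}

Throughout, $a=p-1$, $b=q-1$, $n=p+q-1\ge3$ and $r=|V|$. We rescale so that $nH=b$, that is, $\rho_H=1$. For $u>0$, the hypersurface $\{|U|=u(V)\}$ has mean curvature $H$ when
\begin{equation}\label{eq:pde}
\cH(u):=\Delta u-\frac{u_iu_ju_{ij}}{W^2}-\frac bu+bW=0,\qquad W=\sqrt{1+|Du|^2}.
\end{equation}
For a radial function $u$ we use Hsiang's quantity
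\begin{equation}\label{eq:J}
J=\frac{u^b}{W}-\frac{b\,u^{b+1}}{b+1},\qquad
J'=\frac{u^bu'}{W}\Big(\frac{au'}{r}-\cH(u)\Big).
\end{equation}

\begin{proposition}\label{prop:decay}
Let $u=u(r)$ satisfy $(u,u')\to(1,0)$ as $r\to\infty$. If $0<\beta\le a/2$ and $\int^\infty r^\beta|\cH(u)|\,dr<\infty$, then $|u-1|+|u'|=O(r^{-\beta})$.
\end{proposition}

\begin{proof}
We have $\frac1{b+1}-J=\frac12(u'^2+b(u-1)^2)$ up to terms of third order. So for large $r$ the function
$\eta=\big(\frac1{b+1}-J+\frac a{2r}(u-1)u'\big)^{1/2}$
is comparable to $|u-1|+|u'|$. From \eqref{eq:J} and $u''=-b(u-1)+O(\eta^2+\eta/r+|\cH(u)|)$ we get, almost everywhere,
\[
\eta'\le-\frac a{2r}\Big(1-C\eta-\frac Cr\Big)\eta+C|\cH(u)|.
\]
Since $\eta\to0$, this shows first that $r^{\beta/2}\eta$ is bounded. It then gives
$(r^\beta\eta)'\le C(r^{-1-\beta/2}+r^{-2})r^\beta\eta+Cr^\beta|\cH(u)|$, and Gronwall's inequality applies.
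\end{proof}

\begin{proposition}\label{prop:u0}
$\Sigma^u$ is admissible and equals $\{|U|=u_0(r)\}$, where $u_0$ is smooth on $[0,\infty)$, $u_0(0)=0$, $u_0'(0)=\sqrt{b/a}$, $u_0\ge c\min\{r,1\}$ with $c>0$, and $|u_0-1|+|u_0'|+|u_0''|=O(r^{-a/2})$ at infinity.
\end{proposition}

\begin{proof}
Along $W^u$ the function $J=x^b(\sin\theta-\frac{bx}{b+1})$ starts from $0$ and has derivative $ax^b\cos^2\theta/y$. So it has a positive lower bound outside any initial arc. There $x$ is bounded, and $x$ and $\sin\theta$ have positive lower bounds. Hence $W^u$ is a graph $x=u_0(y)$ over $(0,\infty)$ with bounded slope. By (iii), $u_0\to1$. By \eqref{eq:pde}, $u_0''$ is bounded at infinity, so $u_0'\to0$. The rest follows from (ii), Proposition \ref{prop:decay} and \eqref{eq:pde}.
\end{proof}

Next we improve condition (c). The area bound below is in the spirit of \cite{white}.

\begin{proposition}\label{prop:end}
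An admissible $\Sigma$ bounds an open set $\Omega$ on which $|U|$ is bounded and whose outer normal satisfies $\dv_\Sigma\nu=b$. As $|V_0|\to\infty$, the translates $\Sigma-(0,V_0)$ converge locally smoothly, with multiplicity one, to $\{|U|=1\}$.
\end{proposition}

\begin{proof}
As $\R^{n+1}\setminus\{0\}$ is simply connected, $\Sigma$ divides it into two components. Let $\Omega$ be the one on which $|U|$ is bounded, let $h=\dv_\Sigma\nu=\pm b$, and let $\rho$ be the limit in (c). For vector fields $Z$ whose support meets $\overline\Omega$ in a compact set avoiding the origin,
\begin{equation}\label{eq:fv}
\int_\Sigma\dv_\Sigma Z=h\int_\Omega\dv Z.
\end{equation}
Take $f=|U|^2-|V-V_0|^2/(2p)$ and $Z=(f^+)^2Df$. The trace of $D^2f$ on any hyperplane is at least $2b-1\geq1$, so $\dv_\Sigma Z\ge(f^+)^2$. Hence the area of $\Sigma\cap\{|V-V_0|\le\rho\}$ is bounded for large $V_0$. By Allard's compactness theorem \cite{allard}, the translates subconverge to an integral varifold supported in $\{|U|=\rho\}$. Call its multiplicity $\vartheta$.

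For $\ve>0$ and $T$ large, the connected set $\{|U|<\rho-\ve,\ r>T\}$ misses $\Sigma$. So, as $|V_0|\to\infty$, the translates of $\Omega$ converge in $L^1_{\rm loc}$ either to $\emptyset$ or to $\{|U|<\rho\}$. Passing to the limit in \eqref{eq:fv} with $Z$ normal to the cylinder gives $\vartheta=0$ in the first case and $\vartheta b/\rho=h$ in the second. The monotonicity formula excludes the first case, since $\Sigma$ is unbounded. Thus $h=b$, and $\vartheta=\rho$ is a positive integer.

The largest ellipsoid $\{|U|^2+\ve^2|V-V_0|^2<t^2\}$ contained in $\Omega$ touches $\Sigma$ at a point where $|U|\to\rho$ and $V-V_0\to0$ as $|V_0|\to\infty$. Comparing mean curvatures there gives $b\le(b+p\ve^2)/\rho$. Hence $\vartheta=\rho=1$. Allard's regularity theorem and Schauder estimates give smooth convergence.
\end{proof}

\begin{proposition}\label{prop:reflection}
Every admissible $\Sigma$ is $O(q)$-invariant. In particular, for large $r$ it is given by $|U|=u(V)$, where $u$ solves \eqref{eq:pde} and $u-1$ tends to zero with all its derivatives.
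\end{proposition}

\begin{proof}
Fix a unit vector $e\in\R^q$ and write points of $\R^{n+1}$ as $X=te+\xi$ with $\xi\perp e$. Call $\lambda$ \emph{critical} if two distinct points of $\Sigma$ are symmetric about $\{t=\lambda\}$, or if $\langle\nu,e\rangle=0$ at a regular point of $\Sigma\cap\{t=\lambda\}$. We claim that no $\lambda>0$ is critical.

Otherwise let $\lambda_0>0$ be the supremum of the critical values. By Proposition \ref{prop:end}, the points responsible for critical values $\ge\lambda_0/2$ stay in a compact set. If two of them merge, the limit is a regular point at which $e$ is tangent. So $\lambda_0$ is critical. Denote reflection in $\{t=\lambda_0\}$ by $*$. If $X\in\Sigma\cap\{t>\lambda_0\}$, the open segment from $X^*$ to $X$ misses $\Sigma$. It follows that
\[
(\Omega\cap\{t>\lambda_0\})^*\subset\Omega.
\]
Suppose that $e$ is tangent to $\Sigma$ at a point of $\{t=\lambda_0\}$, or that $(\Sigma\cap\{t>\lambda_0\})^*$ meets $\Sigma\setminus\{0\}$. By Hopf's lemma or the strong maximum principle, $\Sigma$ and $\Sigma^*$ share an open set. By analyticity and connectedness they coincide off $\{0,0^*\}$. This is impossible, as they are asymptotic to different cylinders.

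So the origin is the only point of contact. In a small closed box $B=\{|t|\le\delta,\ |\xi|\le\delta'\}$, the hypersurface $\Sigma^*$ is a graph $t=g(\xi)$ with $|g|<\delta$ and $\dv(Dg/\sqrt{1+|Dg|^2})=b$. On the compact set $K=B\setminus\Omega$ we have $t\le g$, with equality only at $0$. Put $\tilde g=g-\eta|\xi|^2$ and $\Phi=t-\tilde g$. If $\delta'$ and then $\eta>0$ are small, we have $\Phi<0$ on $K\cap\partial B$ and
\begin{equation}\label{eq:barrier}
\dv\frac{D\Phi}{|D\Phi|}=-\dv\frac{D\tilde g}{\sqrt{1+|D\tilde g|^2}}>-b\quad\text{in }B.
\end{equation}
Now $\Phi(0)=0$, and $0$ is not isolated in $K$. So for small $\ve>0$ the function $\Phi_\ve=\Phi+\ve\log|X|$ attains its maximum over $K\setminus\{0\}$ at a point $X_\ve\notin\partial B$. At that point
\begin{equation}\label{eq:maxpt}
\tr_\Pi D^2\Phi_\ve+b|D\Phi_\ve|\le0
\end{equation}
for some hyperplane $\Pi$ orthogonal to $D\Phi_\ve$. This is clear if $X_\ve\notin\Sigma$. If $X_\ve\in\Sigma$, then $D\Phi_\ve=-|D\Phi_\ve|\nu$, and with $\Pi=T_{X_\ve}\Sigma$ the left side is $\Delta_\Sigma\Phi_\ve$.

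Since $\tr_\Pi D^2\log|X|\ge(n-2)|X|^{-2}$ and $n\ge3$, \eqref{eq:maxpt} shows that $\ve|X_\ve|^{-2}$ is bounded. Hence $|D\Phi_\ve-D\Phi|(X_\ve)=\ve/|X_\ve|\to0$. Dropping the positive term coming from the logarithm and letting $\ve\to0$ in \eqref{eq:maxpt}, we contradict \eqref{eq:barrier}. The claim follows.

Thus $\langle\nu,e\rangle\ne0$ whenever $\langle U,e\rangle>0$. As $e$ is arbitrary, the $\R^q$-component of $\nu$ is parallel to $U$ wherever $U\ne0$. So the rotation fields of $\R^q$ are tangent to $\Sigma$, and $\Sigma$ is invariant under $SO(q)$, which has the same orbits as $O(q)$.
\end{proof}

\begin{proposition}\label{prop:radial}
If the function $u$ of Proposition \ref{prop:reflection} is radial for large $r$, then $\Sigma=\Sigma^u$.
\end{proposition}

\begin{proof}
The rotation fields of $\R^p$ are tangent to $\Sigma\setminus\{0\}$ on an open set, hence everywhere by analyticity. So $\Sigma$ is $O(q)\times O(p)$-invariant. Its profile is a connected curve, properly embedded in the closed quadrant minus the origin, and any point of it on an axis is an endpoint. It has an end at the origin and an end at infinity, hence no endpoint. By (i) it is $W^u$ or $W^s$, and (c) excludes $W^s$.
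\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:1}]
If $\Sigma$ is $G$-invariant, then $u$ is invariant under the action of $G$ on $\R^p$. If $G$ is transitive on $\Sp^{p-1}$, then $u$ is radial and Proposition \ref{prop:radial} applies. The converse is contained in Theorem \ref{thm:3}, proved in Section \ref{sec:4}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

For $\gamma>0$ put $w=(e^{\gamma(u-1)}-1)/\gamma$ and $\cM(w)=(1+\gamma w)\cH(u)$. Expanding, we find
\begin{equation}\label{eq:M}
\cM(w)=A^{ij}w_{ij}+bw+b\Big(\frac\gamma2-1\Big)w^2+\Big(\frac b2-\gamma\Big)|Dw|^2+B.
\end{equation}
Here $A^{ij}-\delta_{ij}=-u_iu_j/W^2$ and $B$ are analytic in $(w,Dw)$, and vanish at zero to second and third order respectively. In this section we take $\gamma=b/2$, so that the only quadratic term is $cw^2$, with $c=b(b/4-1)$. We fix $\ve=1/100$. We write $\nabla$, $\Delta_S$ and $\|\cdot\|$ for the gradient, Laplacian and $L^2$ norm on $\Sp^{p-1}$.

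Let $\Sigma$ be as in Theorem \ref{thm:2}, so $a\geq2$, and let $u$ be given by Proposition \ref{prop:reflection}. Write $w=\bar w(r)+\varphi$, where the bar denotes the spherical mean. For $g\in O(p)$, the difference $w-w\circ g$ is $o(r^{-a/2})$ uniformly in $g$. It solves a linear elliptic equation whose coefficients are bounded with all derivatives. Applying Schauder estimates and averaging in $g$, we see that $\varphi$ and all its derivatives are $o(r^{-a/2})$.

The part of $\cM(\bar w+\varphi)$ that is linear in $\varphi$ has mean zero, so $\cM(\bar w)=O(r^{-2})$. By Proposition \ref{prop:decay} and Schauder estimates, $w$ and all its derivatives are $O(r^{-1+\ve})$. Put $P=2c\bar w$, and let $W_1(r)$ be the value of $W$ corresponding to $\bar w$. Then
\[
W_1^{-2}\varphi_{rr}+\frac ar\varphi_r+\frac{\Delta_S\varphi}{r^2}+(b+P)\varphi+c\varphi^2+\cM(\bar w)
=O\big(r^{-2+2\ve}(|\varphi|+|D\varphi|)\big).
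\]
Introduce $s$ by $ds=W_1\,dr$, and let primes denote $d/ds$. Note that $W_1-1$ and its derivatives are $O(r^{-2+2\ve})$. Set
\[
\psi=r^{a/2}\varphi,\quad K=\|\psi'\|^2,\quad N=\|\psi\|^2,\quad T=r^{-2}\|\nabla\psi\|^2,\quad E=K+N+T.
\]
Then $\sup|\psi|\to0$ and $E\to0$. The mean of the last equation gives
\begin{equation}\label{eq:mean}
|\cM(\bar w)|\le CE^{1/2}.
\end{equation}
Subtracting the mean, we get
\begin{equation}\label{eq:psi}
f:=\psi''+r^{-2}\Delta_S\psi+b\psi=-P\psi-cr^{-a/2}\big(\psi^2-\overline{\psi^2}\big)+f_1,
\end{equation}
with $\|f_1\|\le Cs^{-3/2}E^{1/2}$. In particular $\|f\|\le Cs^{-1+\ve}E^{1/2}$. Averaging \eqref{eq:M} and differentiating also gives
\begin{equation}\label{eq:P}
P'''+bP'=O(s^{-2+2\ve}).
\end{equation}
We measure decay by $E^*(R)=\sup_{R'\ge R}\frac1{R'}\int_{R'}^{2R'}E\,ds$. The potential $P$ need not be integrable, so we use its oscillation.

\begin{proposition}\label{prop:res}
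Let $R$ be large and let $\chi$ be smooth and supported in $[R,4R]$, with $|\chi^{(j)}|\le CR^{-j}$ for $j\le3$. Then $\big|\int\chi P'N\,ds\big|\le CR^{-1/4}E^*(R)$.
\end{proposition}

\begin{proof}
Expand $\psi$ and $f$ in an orthonormal basis of spherical harmonics. Corresponding coefficients $y$ and $f_y$ satisfy $y''+ky=f_y$, where $k=b-\lambda/r^2$ and $\lambda\geq0$ is the eigenvalue. Constants below do not depend on $\lambda$. Differentiating $y^2$ three times gives, for $Z$ of compact support,
\begin{equation}\label{eq:third}
\int(Z'''+4kZ'+2k'Z)\,y^2=\int(2Z'y-4Zy')f_y.
\end{equation}
Put $\Gamma=4k-b$, $\delta=R^{-1/3}$, $h=\Gamma/(\Gamma^2+\delta^2)$ and $Z=\chi Ph$. Since $\Gamma'=2(3b-\Gamma)r'/r$, on $[R,4R]$ we have
\[
(1+|\Gamma|)|h|\le C\delta^{-1},\qquad (1+|\Gamma|)|h'|+|h''|+|h'''|\le C\delta^{-2}R^{-1}.
\]
With \eqref{eq:P}, this gives $|Z|+|Z'|\le C\delta^{-1}R^{-1+\ve}$ and
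\[
Z'''+4kZ'+2k'Z=\chi P'\,\Gamma h+O(\delta^{-2}R^{-2+2\ve}).
\]
Summing \eqref{eq:third} over the basis, we obtain
\[
\Big|\sum\int\chi P'\,\Gamma h\,y^2\Big|\le C\delta^{-2}R^{-1+2\ve}E^*(R).
\]

It remains to treat $1-\Gamma h=\delta^2/(\Gamma^2+\delta^2)$, which is $O(\delta^2)$ where $|\Gamma|\ge b/4$. Suppose that $|\Gamma|<b/4$ somewhere in $[R,4R]$. Then $I=[R,4R]\cap\{|\Gamma|\le b/2\}$ is an interval of length at least $R/C$. On it $\Gamma'$ is comparable to $1/R$ and $b/8\le k\le3b/8$. Hence $\int_I(1-\Gamma h)\le C\delta R$. Also $(y'^2+ky^2)'=k'y^2+2y'f_y$ gives
\[
\sup_Iy^2\le \frac CR\int_I(y^2+y'^2)+C\int_I|y'f_y|.
\]
The right sides add up to at most $CR^\ve E^*(R)$. So the remaining part is at most $C\delta R^{2\ve}E^*(R)$. Both bounds equal $CR^{-1/3+2\ve}E^*(R)$.
\end{proof}

\begin{proposition}\label{prop:fast}
$E^*(R)$ decays faster than every power of $R$.
\end{proposition}

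\begin{proof}
Let $F=K+(b+P)N-T+\frac{2c}3r^{-a/2}\int_{\Sp^{p-1}}\psi^3$. Then $F\to0$. Since $\psi'$ has mean zero, \eqref{eq:psi} gives
\begin{align}
F'&=2\frac{r'}rT+P'N+O(s^{-3/2}E),\label{eq:F}\\
\tfrac12N''&=K+T-bN+O(s^{-1+\ve}E).\label{eq:virial}
\end{align}
In particular $F=2K-\frac12N''+O(s^{-1+\ve}E)$. Choose a smooth $m$ with $m=0$ on $(-\infty,1]$, $m=1$ on $[2,\infty)$ and $m'>0$ on $(1,2)$. Put $m_R(s)=m(s/R)$. Multiply \eqref{eq:F} by $m_{2^jR}-m_{2^{j+1}R}$, integrate, apply Proposition \ref{prop:res} and sum over $j\ge0$. Since $F\to0$, we get
\[
\int m_R'F+2\int m_R\frac{r'}rT\le CR^{-1/4}E^*(R).
\]
After two integrations by parts in the term $N''$, we may replace $F$ by $2K$ here. The inequality also holds with any larger $R$. Therefore the mean of $K+T$ over $[R',2R']$ is at most $CR^{-1/4}E^*(R)$ for all $R'\ge2R$. Integrating \eqref{eq:virial} against a bump function gives the same bound for $N$ when $R'\ge4R$. Thus $E^*(4R)\le CR^{-1/4}E^*(R)$, and the assertion follows by iteration.
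\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:2}]
By \eqref{eq:mean} and Proposition \ref{prop:fast}, we can apply Proposition \ref{prop:decay} with $\beta=1$. So $P=O(1/s)$ and $\|f\|\le Cs^{-1}E^{1/2}$. We now argue as in \cite{kato}. For constants $A,S\geq1$ and large $s\ge3A$, put
\[
\kappa=\max\Big\{\frac As,\ \frac13\min\big\{(S/s)^{1/4},(S/s)^2\big\}\Big\},\qquad \zeta=e^{\int\kappa\,ds}\psi.
\]
We have $|s\kappa'|\le2\kappa$, and $s\kappa'=-\kappa/4$ where $\kappa>1/3$. Hence $(s(b+\kappa^2))'\ge\frac12(b+\kappa^2)$. Moreover,
\[
\|\zeta''-2\kappa\zeta'+(b+\kappa^2)\zeta+r^{-2}\Delta_S\zeta\|\le\frac Cs\big(\|\zeta'\|+(1+\kappa)\|\zeta\|+r^{-1}\|\nabla\zeta\|\big),
\]
with $C$ independent of $A$ and $S$. So $\Phi=s\big(\|\zeta'\|^2+(b+\kappa^2)\|\zeta\|^2-r^{-2}\|\nabla\zeta\|^2\big)$ satisfies
\begin{align*}
\Phi'\ge{}&4A\|\zeta'\|^2+\tfrac12(b+\kappa^2)\|\zeta\|^2+\tfrac12r^{-2}\|\nabla\zeta\|^2\\
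&-2C\|\zeta'\|\big(\|\zeta'\|+(1+\kappa)\|\zeta\|+r^{-1}\|\nabla\zeta\|\big).
\end{align*}
Fix $A$ so large that the right side is nonnegative. If $\psi(s_0)\ne0$ for some large $s_0$, choose $S$ so large that $\Phi(s_0)>0$. Since $\kappa=A/s$ eventually, it follows that $s^{2A+1}E$ has a positive lower bound at infinity. This contradicts Proposition \ref{prop:fast}. Hence $u$ is radial for large $r$, and Proposition \ref{prop:radial} gives $\Sigma=\Sigma^u$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:4}

Now $p\ge2$ is arbitrary and we take $\gamma=2$ in \eqref{eq:M}. The only quadratic term of $\cM$ is then a multiple of $|Dw|^2$. Let $w_0$ correspond to $u_0$, let $L$ be the linearization of $\cM$ at $w_0$, and write
\[
\cM(w_0+v)=Lv+\cN(v).
\]
The operator $L$ commutes with $O(p)$. By Proposition \ref{prop:u0},
\begin{equation}\label{eq:L}
\begin{aligned}
L&=L_0+O(r)\partial_r^2+O(1)\partial_r+O(r^{-1})&&(r\to0),\\
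L&=\Delta+b+O(r^{-1})\partial_r^2+O(r^{-1/2})\partial_r+O(r^{-1})&&(r\to\infty),
\end{aligned}
\end{equation}
where $L_0=\frac a{a+b}\partial_r^2+\frac ar\partial_r+r^{-2}(\Delta_S+a)$. On spherical harmonics of degree $\ell$, the equation $Lv=0$ is an ordinary differential equation. By Gronwall's inequality its solutions are $O(e^{C_\ell\sqrt r})$ at infinity, with two derivatives. Its indicial roots $\alpha$ at the origin solve
\[
\tfrac a{a+b}\,\alpha(\alpha-1)+a\alpha+a=\ell(\ell+a-1).
\]
Increasing $\mu$, we may assume that it is not the real part of any of these roots.

Let $\Theta$ range over the rotation fields $V_i\partial_j-V_j\partial_i$, $i<j$. Then $\Delta_S=\sum\Theta^2$, $|Du|^2=u_r^2+r^{-2}\sum(\Theta u)^2$, and
\begin{equation}\label{eq:polar}
u_iu_ju_{ij}=u_r^2u_{rr}+\frac{2u_r}{r^2}\sum\Theta u\,\Theta u_r-\frac{u_r}{r^3}\sum(\Theta u)^2+\frac1{r^4}\sum\Theta u\,\Theta'u\,\Theta\Theta'u.
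\end{equation}

For a complex function $f=\sum f_\ell$ on $\Sp^{p-1}$, decomposed by degree, and $1\le\sigma\le2$, put
\[
\|f\|_\sigma^2=\sum_\ell(1+\ell)^{2p}e^{2\sigma\ell}\|f_\ell\|^2.
\]
Call the resulting Hilbert space $\cB_\sigma$. Uniformly in $\sigma$,
\begin{equation}\label{eq:alg}
\sup|f|\le C\|f\|_\sigma,\qquad\|\Theta f\|_{\sigma-\delta}\le\frac C\delta\|f\|_\sigma,\qquad\|fg\|_\sigma\le C\|f\|_\sigma\|g\|_\sigma.
\end{equation}
The first two follow from $\sup|f_\ell|\le C(1+\ell)^{p/2-1}\|f_\ell\|$ and $\|\Theta f_\ell\|\le C\ell\|f_\ell\|$. For the third, note that if $j\le i$ then $f_ig_j$ contains only the degrees $i+t$ with $|t|\le j$. So these products contribute at most $C\|f\|_\sigma\sum_j(1+j)^{p/2}e^{\sigma j}\|g_j\|\le C\|f\|_\sigma\|g\|_\sigma$, and the case $j>i$ is symmetric. Small elements of $\cB_\sigma$ may therefore be substituted in convergent power series, with the same estimates as for numbers.

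For $v=v(r,\cdot)$ and $\varrho=\min\{r,1\}$, let
\[
[v]_\sigma^2=\sum_{i+j\le2}\ \sum_{\Theta_1,\dots,\Theta_j}\big\|\varrho^{i+j}r^{-j}\partial_r^i\Theta_1\cdots\Theta_jv\big\|_\sigma^2.
\]
With $\tau=r^{2/3}$, define Hilbert spaces $X_\sigma$ and $Y_\sigma$ by
\begin{align*}
\|v\|_{X_\sigma}^2&=\int_0^1r^{-1-2\mu}[v]_\sigma^2\,dr+\int_1^\infty\big(r^{-4/3}[v]_\sigma^2+r^{-2/3}\|v_r\|_\sigma^2\big)e^{-2\tau}r^a\,dr,\\
\|f\|_{Y_\sigma}^2&=\int_0^1r^{3-2\mu}\|f\|_\sigma^2\,dr+\int_1^\infty\|f\|_\sigma^2\,e^{-2\tau}r^a\,dr.
\end{align*}
We write $X_\sigma(R)$ and $Y_\sigma(R)$ when the integrals stop at $R$. The better weight on $v_r$ is what will control the quadratic term.

\begin{proposition}\label{prop:inverse}
$L$ has a right inverse $\cG:Y_\sigma\to X_\sigma$, bounded uniformly in $\sigma$, which commutes with $O(p)$ and with complex conjugation.
\end{proposition}

\begin{proof}
An operator commuting with $O(p)$ preserves each degree $\ell$. So it suffices to work in the real spaces $X$ and $Y$ defined with $\|\cdot\|$ in place of $\|\cdot\|_\sigma$.

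We first solve $(\Delta+b)v=f$ near infinity, by a Carleman estimate of the type used in \cite{datchev}. Put $\kappa=\tau'$, $\psi=e^{\pm\tau}r^{a/2}v$ and $g=e^{\pm\tau}r^{a/2}(\Delta+b)v$. Then
\[
g=\psi_{rr}\mp2\kappa\psi_r+r^{-2}\Delta_S\psi+k\psi,\qquad k=b+\kappa^2\mp\kappa'-\frac{a(a-2)}{4r^2}.
\]
If $m(r)$ or $\psi$ has compact support, multiplication by $2m\psi_r$ gives
\begin{equation}\label{eq:carleman}
\int\Big((m'\pm4\kappa m)\|\psi_r\|^2+(mk)'\|\psi\|^2-\Big(\frac m{r^2}\Big)'\|\nabla\psi\|^2\Big)dr=-2\int m\langle g,\psi_r\rangle\,dr.
\end{equation}
Fix $r_1$ such that $(rk)'\ge b/2$ for $r>r_1$. The upper sign and $m=r$ give
\[
\|e^\tau v\|_{L^2(\R^p)}\le C\|r^{2/3}e^\tau(\Delta+b)v\|_{L^2(\R^p)},\qquad v\in C_c^\infty(\{r>r_1\}).
\]
By duality, for $f\in Y$ there is a solution $v=\cG_\infty f$ of $(\Delta+b)v=f$ in $\{r>r_1\}$, linear in $f$, with $\|r^{-2/3}e^{-\tau}v\|_{L^2}\le C\|f\|_Y$. Interior estimates give the same bound for $Dv$ and $D^2v$ in $\{r>r_1+1\}$. Now use \eqref{eq:carleman} with the lower sign and $m=r^{-1/3}\chi$, where $\chi$ is a cutoff with $|\chi'|\le C/r$. This yields
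\[
\int\chi\, r^{-2/3}\|\psi_r\|^2\le C\int\Big(\|g\|^2+r^{-4/3}\big(\|\psi\|^2+\|\psi_r\|^2+r^{-2}\|\nabla\psi\|^2\big)\Big)\le C\|f\|_Y^2.
\]
Hence the $X$ norm of $\cG_\infty f$ over $\{r>r_1+2\}$ is at most $C\|f\|_Y$.

Near the origin use the variable $\log r$. The operator $r^{2-\mu}L_0r^\mu$ is translation invariant on $\R\times\Sp^{p-1}$. By the choice of $\mu$, its symbol at frequency $\omega$ and degree $\ell$ has modulus at least $(1+\omega^2+\ell^2)/C$. So it is invertible from $H^2$ to $L^2$. This gives a right inverse $\cG_0$ of $L_0$ on $\{r<1\}$, bounded from $Y$ to $X$.

Take a radial partition of unity $\chi_0+\chi_1+\chi_\infty=1$, with $\chi_0$ supported close to $0$, $\chi_\infty$ close to infinity, and $\chi_1$ in a compact annulus. On a larger annulus let $\cG_1$ be the Dirichlet inverse of $L-t$, for a large constant $t$. By \eqref{eq:L} and Rellich's compactness theorem,
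\[
L(\chi_0\cG_0+\chi_1\cG_1+\chi_\infty\cG_\infty)=I+(\text{norm}\le\tfrac12)+(\text{compact})\quad\text{on }Y.
\]
So $L$, acting on the Hilbert space $\{v\in X:Lv\in Y\}$, has closed range of finite codimension. The range contains every product of a function in $C_c^\infty(0,\infty)$ with a spherical harmonic: take the solution of the ordinary differential equation that vanishes near $0$. Thus $L$ is onto. Let $\cG f$ be the solution orthogonal to the kernel.
\end{proof}

For an integer $R>1$, let $|v|_{\sigma,R}$ be the supremum of the numbers
\begin{gather*}
2^{i}\Big(2^i\int_{2^{-i}}^{2^{1-i}}[v]_\sigma^2\,dr\Big)^{1/2}\qquad(i\ge1),\\
i^{1/3}\Big(\int_i^{i+1}[v]_\sigma^2\,dr\Big)^{1/2}+i^{-1/3}\sup_{[i,i+1]}\max_\Theta\|\Theta v\|_\sigma\qquad(1\le i<R),
\end{gather*}
where $i$ is an integer. On each of these intervals, the Sobolev inequality in $r$ bounds the supremum of the terms of order at most one in $[v]_\sigma$ by the quadratic mean of $[v]_\sigma$. In particular, for large $R$,
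\begin{equation}\label{eq:embed}
|v|_{\sigma,R}+\sup_{1\le r\le R}\big(\|v\|_\sigma+\|v_r\|_\sigma\big)\le e^{2R^{2/3}}\|v\|_{X_\sigma}.
\end{equation}

\begin{proposition}\label{prop:correct}
There is $\ve_0>0$ with the following properties, for all large $R$ and all $\sigma\in[1,2]$.
\begin{itemize}
\item[(i)] If $|v_1|_{\sigma,R},|v_2|_{\sigma,R}\le\ve\le2\ve_0$, then
\[
\|\cN(v_1)-\cN(v_2)\|_{Y_\sigma(R)}\le C\ve\|v_1-v_2\|_{X_\sigma(R)}.
\]
\item[(ii)] If $|v|_{\sigma,R}\le\ve_0$ and $\eta=\|\cM(w_0+v)\|_{Y_\sigma(R)}\le e^{-3R^{2/3}}$, there is $\varphi$ with $\|\varphi\|_{X_\sigma}\le C\eta$ and $\cM(w_0+v+\varphi)=0$ for $0<r<R$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:polar} and Proposition \ref{prop:u0}, $\varrho\,\cM(w_0+v)$ is affine in $\varrho v_{rr}$, $\varrho r^{-1}\Theta v_r$ and $\varrho r^{-2}\Theta\Theta'v$. Its coefficients are holomorphic functions of $v/\varrho$, $v_r$ and $r^{-1}\Theta v$ on a fixed polydisc, bounded uniformly in $r$. Each product thus has at most one factor of second order. We estimate that factor in $L^2(dr)$ and the others uniformly.

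On a dyadic interval in $(0,1]$, this bounds the $L^2(dr)$ norm of $\|\cN(v_1)-\cN(v_2)\|_\sigma$ by that of $C\ve r^{-2}[v_1-v_2]_\sigma$. On $[i,i+1]$, the quadratic term $(\frac b2-2)\big(v_r^2+r^{-2}\sum(\Theta v)^2\big)$ contributes at most
\[
C\ve\big(r^{-1/3}\|\partial_r(v_1-v_2)\|_\sigma+r^{-2/3}[v_1-v_2]_\sigma\big).
\]
The other nonlinear terms of $\cM$ vanish to third order, and $[w_0]_\sigma=O(r^{-1/2})$. So in $L^2(dr)$ they contribute at most $Cr^{-1/3}\cdot\ve r^{-1/3}[v_1-v_2]_\sigma$. Summing over the intervals proves (i).

For (ii), choose $\ve_0$ with $2C\ve_0\|\cG\|\le\frac12$. By (i) and \eqref{eq:embed}, the map
\[
f\mapsto-\mathbf 1_{\{r<R\}}\big(\cM(w_0+v)+\cN(v+\cG f)-\cN(v)\big)
\]
is a contraction of the ball of radius $2e^{-3R^{2/3}}$ in $Y_\sigma$. Its fixed point has norm at most $2\eta$. Take $\varphi=\cG f$.
\end{proof}

To continue a solution outwards, we regard $\cM(w)=0$ as an evolution equation in $r$. For small data and large $r$, \eqref{eq:polar} lets us solve for $w_{rr}$:
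\begin{equation}\label{eq:evol}
w_{rr}=F(w,w_r)-\frac ar(w_r+O_3)+\mathcal A,\qquad F=-bw+O_2.
\end{equation}
Here $O_k$ denotes an analytic function vanishing to order $k$ in $(w,w_r)$. The term $\mathcal A$ is analytic in $1/r$, $w$, $w_r$ and
\[
r^{-2}\Delta_Sw,\quad r^{-2}\sum(\Theta w)^2,\quad r^{-2}\sum\Theta w\,\Theta w_r,\quad r^{-4}\sum\Theta w\,\Theta'w\,\Theta\Theta'w,
\]
and vanishes when these four quantities do.

Let $\Lambda$ be the rotation of $\R^2$ by $\pi/2$, and let $Q(\xi)=\xi_1^2+\xi_2^2$. By the Poincar\'e normal form, a real polynomial change of variables $\xi=(w_r,\sqrt b\,w)+O_2$ turns $w_{rr}=F(w,w_r)$ into
\[
\xi'=\big(\sqrt b+c_1Q(\xi)\big)\Lambda\xi+c_2Q(\xi)\xi+O_4.
\]
This equation has the first integral $J$, which has a strict maximum at $\xi=0$. So the nearby orbits are periodic, and $c_2=0$.

The second term of \eqref{eq:evol} adds $-\frac ar\operatorname{diag}(1,0)\xi+r^{-1}O_2$. The traceless part of $\operatorname{diag}(1,0)$ is a commutator with $\Lambda$. It is therefore removed by replacing $\xi$ with $(I+B_0/r)\xi$ for a suitable constant real matrix $B_0$, at the cost of terms $r^{-1}O_2+r^{-2}O_1$. We call
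\[
z=r^{a/2}e^{-\sqrt b\,r\Lambda}(I+B_0/r)\xi
\]
the \emph{amplitude} of $w$. It determines $(w,w_r)$, and \eqref{eq:evol} becomes
\begin{equation}\label{eq:z}
z'=\Psi(r,z):=c_1r^{-a}Q(z)\Lambda z+\Psi_1(r,z)+\Psi_2(r,z).
\end{equation}
Here $\Psi_1$ comes from $O_4+r^{-1}O_2+r^{-2}O_1$, and $\Psi_2$ comes from $\mathcal A$. Both vanish at $z=0$. These formulas extend holomorphically to $z\in\cB_\sigma^2$. Let $R\le r\le2R$ with $R$ large. By \eqref{eq:alg}, on the ball $\|z\|_\sigma\le3R^{0.01}$ the map $\Psi_1$ and its Lipschitz constant are $O(R^{-1.46})$, the cubic term has Lipschitz constant $O(R^{-0.98})$, and
\begin{equation}\label{eq:psi2}
\|\Psi_2(r,z)-\Psi_2(r,\tilde z)\|_{\sigma-\delta}\le C(R\delta)^{-2}\|z-\tilde z\|_\sigma\qquad(\delta\ge1/R).
\end{equation}

Put $R^+=R+\lfloor R^{0.9}\rfloor$ and $\sigma(R)=1+R^{-0.01}$. The next step is a truncated form of the Cauchy--Kovalevskaya iteration in a scale of spaces \cite{nirenberg}.

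\begin{proposition}\label{prop:extend}
Let $R$ be large, $\|z^0\|_{\sigma(R)}\le R^{0.01}$ and $\sigma=\sigma(R^+)$. There is a function $w$ on $R\le r\le R^+$ whose amplitude satisfies $z(R)=z^0$, and such that
\begin{gather}
\|\cM(w)\|_\sigma\le e^{-R^{0.8}},\qquad[w]_\sigma\le CR^{-0.49},\qquad\|\Theta w\|_\sigma\le1,\label{eq:ext1}\\
\|z\|_\sigma\le3R^{0.01},\qquad\|z'-c_1r^{-a}Q(z)\Lambda z\|_\sigma\le R^{-1.4}.\label{eq:ext2}
\end{gather}
\end{proposition}

\begin{proof}
Let $M=\lceil R^{0.8}\rceil$ and $\sigma_m=\sigma(R)-\sqrt m\,R^{-0.52}$. For $0\le m\le M$ define
\[
z^{m+1}(r)=z^0+\int_R^r\Psi(t,z^m(t))\,dt.
\]
We have $\sigma_m-\sigma_{m+1}\ge R^{-0.52}/(2\sqrt{m+1})\ge1/R$. So on the ball above, $\Psi$ has Lipschitz constant at most $C(m+1)R^{-0.96}$ from $\cB^2_{\sigma_m}$ to $\cB^2_{\sigma_{m+1}}$. By induction,
\[
\|z^{m+1}-z^m\|_{\sigma_{m+1}}\le R^{0.01}\big(CR^{-0.96}(r-R)\big)^{m+1}\le R^{0.01}(CR^{-0.06})^{m+1}
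\]
and $\|z^{m+1}\|_{\sigma_{m+1}}\le2R^{0.01}$; the integration cancels the factor $m+1$. Consequently $z^M$ solves \eqref{eq:z} up to the error $\Psi(r,z^{M-1})-\Psi(r,z^M)$, whose norm in $\cB^2_{\sigma_{M+1}}$ is at most $e^{-2R^{0.8}}$.

Let $(\tilde w,\pi)$ be the pair with amplitude $z^M$. It solves the first order system equivalent to \eqref{eq:evol} up to $O(e^{-2R^{0.8}})$. Put $w=\tilde w(R)+\int_R^r\pi$. Then $w_r=\pi$ and $\|w-\tilde w\|_{\sigma_{M+1}}\le CRe^{-2R^{0.8}}$.

Finally, $\sigma(R)-\sigma_{M+1}\le2R^{-0.12}$, whereas $\sigma(R)-\sigma$ is comparable to $R^{-0.11}$. So we can use \eqref{eq:alg} and \eqref{eq:psi2} once more, with $\delta=R^{-0.12}$. In the norm $\|\cdot\|_\sigma$, this shows that $w$ solves \eqref{eq:evol} up to $O(Re^{-2R^{0.8}})$ and that $\Psi_2=O(R^{-1.75})$. Also $w$ and $w_r$ are $O(R^{-0.49})$ in $\cB_{\sigma_{M+1}}$, and each $\Theta$ costs a factor $CR^{0.12}$. This gives \eqref{eq:ext1} and \eqref{eq:ext2}.
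\end{proof}

The constructions in Propositions \ref{prop:correct} and \ref{prop:extend} depend holomorphically on the data. They commute with $O(p)$ and with complex conjugation.

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:3}]
Since $G$ is compact and not transitive on $\Sp^{p-1}$, some $G$-invariant polynomial is nonconstant on $\Sp^{p-1}$. Its powers are linearly independent, so there are real invariant spherical harmonics of infinitely many degrees. Choose $d$ of them, of distinct positive degrees $\ell_i$ whose larger indicial roots exceed $\mu$. Multiplying by the radial solutions belonging to these roots, we get real $G$-invariant functions $\phi_i\in X_2$ with $L\phi_i=0$. Normalize them by $\int_{r<1}\phi_i^2=1$.

Let $R_0$ be a large integer, $R_{j+1}=R_j^+$ and $t=e^{-R_0^{3/4}}$. Constants below are independent of $R_0$ and $j$, and $o(\cdot)$ refers to $R_0\to\infty$. For $\lambda$ in the unit polydisc of $\mathbb C^d$ put $\phi_\lambda=\sum\lambda_i\phi_i$. By \eqref{eq:embed} and Proposition \ref{prop:correct}(i), $\cM(w_0+t\phi_\lambda)=\cN(t\phi_\lambda)$ has norm at most $Ct^2e^{2R_0^{2/3}}=o(t)$ in $Y_{\sigma(R_0)}(R_0)$. Part (ii) gives a solution $w_0+v_0$ on $0<r<R_0$ with $v_0=t\phi_\lambda+o(t)$ in $X_{\sigma(R_0)}$.

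The amplitude of $w_0$ is real, and it is bounded by Proposition \ref{prop:u0}. Let $Q_0\in\R$ be the value of $Q$ on it at $r=R_0$. We construct solutions $w_0+v_j$ on $0<r<R_j$, with amplitudes $z_j$ at $r=R_j$, such that
\begin{equation}\label{eq:ind}
|v_j|_{\sigma(R_j),R_j}\le R_0^{-0.1},\quad\|Q(z_j)-Q_0\|_{\sigma(R_j)}\le R_0^{-1/4},\quad\|z_j\|_{\sigma(R_j)}\le R_j^{0.01}.
\end{equation}
For $j=0$ these follow from \eqref{eq:embed}; the first two quantities are at most $\sqrt t$.

Suppose that \eqref{eq:ind} holds up to the index $j$. Extend $w_0+v_j$ to $r\le R_{j+1}$ by Proposition \ref{prop:extend}. The values and the radial derivatives match at $R_j$, so the extension is locally $H^2$ in $r$. Its error is supported in $[R_j,R_{j+1}]$. By \eqref{eq:ext1}, the new intervals contribute $O(R_j^{-0.15})$ to $|\cdot|_{\sigma,R_{j+1}}$, where $\sigma=\sigma(R_{j+1})$. Proposition \ref{prop:correct}(ii) gives a correction $\varphi_j$, and hence $v_{j+1}$, with
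\begin{equation}\label{eq:corr}
e^{2R_{j+1}^{2/3}}\|\varphi_j\|_{X_\sigma}\le e^{-R_j^{0.8}/2}.
\end{equation}
The right sides have sum $o(t)$. On every interval, $v_{j+1}$ is the function first placed there plus some of the corrections. By \eqref{eq:embed}, this proves the first inequality in \eqref{eq:ind} for $j+1$.

For the second we use that the cubic term in \eqref{eq:z} preserves $Q$, as in the theory of modified scattering \cite{hn}. By \eqref{eq:ext2}, $\|Q(z)'\|_\sigma\le CR_j^{-1.39}$ along the extension. Summing over the steps and using \eqref{eq:corr}, we get
\begin{equation}\label{eq:Q}
\|Q(z)-Q_0\|_\sigma\le CR_0^{-0.39},
\end{equation}
both along the extension and for $z=z_{j+1}$.

For the third, note that $c_1r^{-a}Q_0\Lambda$ is skew-adjoint on $\cB_\sigma^2$. So \eqref{eq:ext2} and \eqref{eq:Q} give
\[
\frac d{dr}\|z\|_\sigma\le CR_0^{-0.39}R_j^{-0.99}+R_j^{-1.4}\le\frac12\,\frac d{dr}r^{0.01}.
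\]
This leaves a margin comparable to $R_j^{-0.09}$ at $r=R_{j+1}$, which absorbs the correction. The induction is complete.

By \eqref{eq:corr}, the $v_j$ converge in $X_1(R)$ for every $R$, uniformly in $\lambda$. The limit $v_\lambda$ is $G$-invariant, holomorphic in $\lambda$ and real for real $\lambda$. It satisfies
\[
\cM(w_0+v_\lambda)=0\ \text{ on }\R^p\setminus\{0\},\qquad v_\lambda=t\phi_\lambda+o(t)\ \text{ in }X_1(1).
\]
Let $\lambda$ be real and let $u_\lambda$ correspond to $w_0+v_\lambda$. By \eqref{eq:ind}, $|v_\lambda|\le CR_0^{-0.1}\varrho$, so $u_\lambda>0$ off the origin. There $u_\lambda$ is locally in $H^2\cap C^{1,1/2}$ and solves \eqref{eq:pde}, so it is smooth. This proves (i). The bound in $X_1(1)$ gives $|v_\lambda|+r|Dv_\lambda|\le Cr^\mu$ near the origin, and Schauder estimates on rescaled annuli give (ii). For real $z$ we have $Q(z)=|z|^2$ pointwise. Hence \eqref{eq:Q} shows that the amplitudes of the extensions are uniformly bounded, and with \eqref{eq:corr} this gives (iii). The hypersurface $\{|U|=u_\lambda(V)\}$ has the same nonflat tangent cone at the origin as $\Sigma^u$, so it is admissible.

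An isometry between two of these hypersurfaces fixes the singular point and preserves the axis $\R^p$. It therefore acts on $u_\lambda$ through $O(p)$ and preserves the numbers
\[
I_i(\lambda)=t^{-2}\int_{r<1}\big((v_\lambda)_{\ell_i}\big)^2,\qquad i=1,\dots,d.
\]
These are holomorphic in $\lambda$, and $I_i=\lambda_i^2+o(1)$ uniformly on the polydisc. By Cauchy's estimates, for large $R_0$ the map $(I_1,\dots,I_d)$ is injective on $[\frac14,\frac12]^d$ and has positive components there. For $\lambda$ in this cube, the functions $u_\lambda$ are not radial and the hypersurfaces are pairwise noncongruent.
\end{proof}

\end{document}
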